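\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\mn{\medskip\noindent}
\def\ep{\epsilon}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\def\TT{\mathcal T}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{The Exact Exponential Rate of Persistence for\\ Threshold Contact Processes on Random Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the threshold contact process that Chatterjee and Durrett used as an annealed approximation of random Boolean networks. It runs on a random graph with $n$ nodes, each having $r\ge2$ inputs, and a node with an occupied input becomes occupied with probability $q$. For $qr>1$ the extinction time $\tau_n$ is known to be at least $e^{Cn}$ for some $C>0$. We find the optimal constant: for every $q\in(0,1)$, $n^{-1}\log\tau_n$ converges in probability to a number $c(q,r)$ given by a variational formula on the local limit of the graph. When $qr>1$ we also show that $\tau_n$ is asymptotically exponentially distributed, and that at any large time the process is either extinct or close to its equilibrium density. Finally, $c(q,r)\sim 2(qr-1)^2/(r-1)$ as $q\downarrow1/r$.
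\end{abstract}

\section{Introduction}

Kauffman (1969) modeled a gene regulatory network by $n$ binary variables, each updated by a random Boolean function of $r$ randomly chosen others. When the entries of the truth tables equal 1 with probability $p$, Derrida and Pomeau (1986) predicted that activity stops quickly if $2p(1-p)r<1$, and goes on for an exponentially long time if $2p(1-p)r>1$. Chatterjee and Durrett (2011) studied an approximation in which the graph stays fixed while the responses of the nodes are drawn afresh at every step. Here we determine how long activity lasts in their model, up to a factor $e^{o(n)}$.

Fix $r\ge2$ and $0<q<1$; the Boolean network corresponds to $q=2p(1-p)$. Each $x\in V_n=\{1,\dots,n\}$ independently picks a uniformly random list $y_1(x),\dots,y_r(x)$ of distinct vertices other than $x$. These are the \emph{inputs} of $x$, and $x$ is an \emph{output} of each of them. The graph $G_n$ has an edge labeled $i$ from $y_i(x)$ to $x$. The sites $(x,t)$, $t\ge1$, are independently \emph{open} with probability $q$ and \emph{closed} otherwise. The threshold contact process is defined by $\xi_0=V_n$ and
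$$
\xi_t=\{x:\ (x,t)\text{ is open and } y_i(x)\in\xi_{t-1}\text{ for some } i\}.
$$
Its extinction time is $\tau_n=\min\{t:\xi_t=\emptyset\}$. We write $\PP$ for the law of the graph, $P_G$ for the law of the process given the graph, and $\mathbf P$ for their joint law. Let
$$
\phi(u)=q\left(1-(1-u)^r\right),\qquad \beta=-\log(1-q),
$$
and let $\rho$ be the largest fixed point of $\phi$ in $[0,1]$. It is positive exactly when $qr>1$.

The main theorem of Chatterjee and Durrett (2011) says that if $q(r-1)>1$ and $0<\delta<\rho$, then for some $C>0$
\begin{equation}\label{CD}
\inf_{t\le e^{Cn}}\mathbf P\left(|\xi_t|/n\ge\rho-\delta\right)\to1 .
\end{equation}
For $qr>1$ they obtained a stretched exponential time. Mountford and Valesin (2012) proved \eqref{CD} for all $qr>1$, with $C$ independent of $\delta$. Chatterjee (2013) treated heterogeneous degrees, with the infimum inside the probability. None of these works identifies the best $C$, or shows that $n^{-1}\log\tau_n$ converges. For the ordinary contact process, such a limit was obtained on boxes by Durrett and Schonmann (1988) and Mountford (1999), and on several self-similar random graphs by Schapira and Valesin (2021). These proofs cut the graph into smaller copies of itself. The last paper points out that its method does not directly apply to Erd\H os--R\'enyi graphs or the configuration model, and the same obstacle is present for $G_n$.

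To describe the limit we need a tree and a cost function. The random tree $\TT$ is grown from a root $o$. Each vertex, once created, receives new vertices as inputs until it has all $r$ of them. For each $i\le r$ it also becomes the $i$th input of a Poisson(1) number of new vertices. This tree is the local limit of $G_n$. A function $f(x)$ of the vertices is \emph{local} if it is determined by the isomorphism type of the ball of some fixed radius around $x$. Distances ignore orientations, but isomorphisms preserve orientations and labels.

Write $H(\nu)$ for entropy and $H(\nu|\nu')$ for relative entropy; in these expressions a number in $[0,1]$ stands for a Bernoulli law. For $a\in[0,1]^r$, let $Q_a$ be the law of $(\zeta_1,\dots,\zeta_r,\sigma)$, where the $\zeta_i$ are independent Bernoulli($a_i$), and $\sigma$ is $\max_i\zeta_i$ times an independent Bernoulli($q$) variable. For $b\in[0,1]$ let
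\begin{equation}\label{Idef}
I(a;b)=\min\left\{H(\nu|Q_a):\ \nu(\zeta_i=1)=a_i\text{ for all } i,\ \nu(\sigma=1)=b\right\}.
\end{equation}
A \emph{profile} of length $T$ is a sequence $m=(m_0,\dots,m_T)$ of $[0,1]$-valued local functions on $\TT$ with $m_0\equiv1$ and $m_T\equiv0$. One should think of $m_t(x)$ as the probability that $x$ is occupied at time $t$ on the way to extinction. Define
$$
\mathcal A(m)=\sum_{t=1}^T\EE\, I\big(m_{t-1}(y_1(o)),\dots,m_{t-1}(y_r(o));\,m_t(o)\big),
$$
\begin{equation}\label{cdef}
c_T=\inf\{\mathcal A(m): m\text{ has length } T\},\qquad c(q,r)=\inf_{T\ge1}c_T .
\end{equation}

\begin{theorem}\label{main}
Let $r\ge2$ and $0<q<1$.

\mn (a) Both $n^{-1}\log\tau_n$ and $n^{-1}\log E_G\tau_n$ converge in probability to $c(q,r)$, and $c(q,r)>0$ if and only if $qr>1$.

\mn (b) If $qr>1$, then $\sup_{s\ge0}|P_G(\tau_n>sE_G\tau_n)-e^{-s}|\to0$ in probability.

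\mn (c) If $qr>1$, then for every deterministic sequence $t_n\to\infty$,
$$
|\xi_{t_n}|/n-\rho\,\mathbf 1_{\{\tau_n>t_n\}}\to0\quad\text{in probability.}
$$
\end{theorem}

The law of $\xi_t$ is stochastically decreasing in $t$. So for all $qr>1$ and $0<\delta<\rho$, \emph{\eqref{CD} holds for every $C<c(q,r)$, and its left side tends to $0$ for every $C>c(q,r)$.}

The key to Theorem \ref{main} is the probability of dying in a bounded number of steps.

\begin{theorem}\label{fixedT}
For each fixed $T\ge1$, $-n^{-1}\log P_G(\tau_n\le T)\to c_T$ in probability.
\end{theorem}

In the language of statistical physics, this says that the Bethe approximation to $P_G(\tau_n\le T)$ is exact on the exponential scale. The proof rests on the fact that the occupied sites remain positively correlated after conditioning on extinction. This is due to van den Berg and Kahn (2001) and van den Berg, H\"aggstr\"om and Kahn (2006); we include a short proof for our setting.

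We first show that the Bethe approximation is a lower bound on every graph. Ruozzi (2012) proved this for models with log-supermodular factors. Our factors do not have that property, so we argue one time step at a time, using a dual form of the approximation like that of Straszak and Vishnoi (2017).

For the upper bound, we add a small external field and use convexity to bound the sum of the covariances, a device used for the random field Ising model by Sourav Chatterjee (2015). With a covariance inequality of Newman (1980), this allows us to redraw the graph at every time step. We then compute a first moment conditioned on the local structure of the new graph. That step follows the colored configuration method of Bordenave and Caputo (2015); see also Backhausz, Bordenave and Szegedy (2022).

To pass to Theorem \ref{main}, we must rule out slower and cheaper routes to extinction. We do this by showing that, in bounded time, the process started from \emph{any} set that cannot be killed cheaply nearly catches up with the process started from $V_n$.

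Our last result evaluates the rate near the phase transition.

\begin{theorem}\label{nearcrit}
If $qr>1$, then
\begin{equation}\label{explicit}
\frac{2}{1+qr(r-1)\rho}\int_0^\rho\left(1-\frac{u}{\phi(u)}\right)du\ \le\ c(q,r)\ \le\ \beta .
\end{equation}
For fixed $r$, as $q\downarrow1/r$,
$$
c(q,r)\sim\frac{2(qr-1)^2}{r-1}.
$$
\end{theorem}

We do not have a closed form for $c(q,r)$ at general $q$. Our results concern the threshold contact process, and we make no claim about Kauffman's deterministic network.

\mn{\bf Conventions.} ``Whp'' means with $\PP$-probability tending to 1. In the proofs we take the $y_i(x)$ to be i.i.d.\ uniform on $V_n$. The graph defined above is this one conditioned on an event whose probability tends to $e^{-r(r+1)/2}$, so convergence in probability carries over. We often use \emph{local convergence}: for fixed $R$, the empirical distribution of the balls of radius $R$ in $G_n$ converges in probability, in total variation, to the law of the ball around $o$ in $\TT$. This standard fact follows by exploring from one and from two vertices and using Chebyshev's inequality.

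We also need two properties of $I$. Let $\kappa(\sigma|\zeta)$ be the conditional law of $\sigma$ under $Q_a$, which does not depend on $a$. For $\nu$ as in \eqref{Idef},
\begin{equation}\label{KL}
H(\nu|Q_a)=\sum_iH(a_i)-H(\nu)-\int\log\kappa\,d\nu .
\end{equation}
Thus $I$ is finite exactly on the polytope $\Delta=\{(a,b)\in[0,1]^{r+1}:b\le\sum_i a_i\}$, and $I-\sum_iH(a_i)$ is convex and lower semicontinuous there. A finite convex function on a polytope is upper semicontinuous (Rockafellar 1970, Theorem 10.2). Hence \emph{$I$ is bounded and uniformly continuous on $\Delta$}. Next, let $N=1-\prod_i(1-a_i)$. Taking $\nu$ to be $Q_a$ with $q$ replaced by $b/N$ gives
\begin{equation}\label{Iup}
I(a;b)\le N\,H(b/N\,|\,q)\qquad\text{for } b\le N .
\end{equation}
In particular $I(u,\dots,u;\phi(u))=0$ and $I(a;0)\le\beta N\le\beta\sum_ia_i$.

\section{Proof of Theorem \ref{fixedT}}

Fix $T$. A \emph{layered graph} $\Gamma$ has sites $(x,t)$ with $x\in V_n$ and $0\le t\le T$. Each site $v$ in a layer $t\ge1$ has inputs $v_1,\dots,v_r$ in layer $t-1$, not necessarily distinct. We write $(v,i)$ for the edge with tail $v_i$ and head $v$. In Lemmas \ref{assoc} and \ref{decor} some sites may have no inputs. Sites are open with probability $q$, all of layer 0 is occupied, and any other site is occupied if it is open and has an occupied input. Let $\xi_v$ be the indicator that $v$ is occupied, $\xi_t$ the occupied set in layer $t$, and $|\xi|=\sum_{t=1}^T|\xi_t|$. For $h\ge0$ put
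$$
Z_h(\Gamma)=E\left(e^{-h|\xi|};\ \xi_T=\emptyset\right),\qquad Z(\Gamma)=Z_0(\Gamma)\in[e^{-\beta n},1].
$$
Let $\mu_h$ be the law of the open sites reweighted by $e^{-h|\xi|}\mathbf 1_{\{\xi_T=\emptyset\}}/Z_h$.

Two examples matter. In $\Gamma_n$ the inputs of $(x,t)$ are the sites $(y_i(x),t-1)$, so $Z(\Gamma_n)=P_G(\tau_n\le T)$. In $\Gamma_n'$ all $rnT$ inputs are chosen independently and uniformly from the appropriate layers. Seen from layer $t$, both converge locally to $\TT\times\{0,\dots,T\}$ rooted at $(o,t)$, with the edges defined as in $\Gamma_n$.

A function $f\ge0$ on sets is \emph{log-supermodular} if $f(A\cup B)f(A\cap B)\ge f(A)f(B)$. Summing out some coordinates preserves this property (Ahlswede and Daykin 1978). A probability measure with this property is \emph{associated}, that is, increasing functions are nonnegatively correlated (Fortuin, Kasteleyn and Ginibre 1971). For subsets $A,C$ of layer $t$, let
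\begin{align*}
f_t(A)&=E\left(e^{-h\sum_{s>t}|\xi_s|};\ \xi_T=\emptyset\ \middle|\ \xi_t=A\right),\\
g_t(C)&=\sum_{B\subset C}q^{|B|}(1-q)^{|C|-|B|}e^{-h|B|}f_t(B)>0 .
\end{align*}

\begin{lemma}\label{assoc}
The functions $f_t$ and $g_t$ are nonincreasing and log-supermodular. Under $\mu_h$, the variables $\xi_v$ are associated.
\end{lemma}

\begin{proof}
The function $f_T=\mathbf 1_{\{A=\emptyset\}}$ has both properties. Suppose that $f_t$ has them. Then $g_t(C)$ is the mean of $e^{-h|B|}f_t(B)$, where $B$ is the open part of $C$, so $g_t$ is nonincreasing. The summand defining $g_t$, multiplied by $\mathbf 1_{\{B\subset C\}}$, is log-supermodular in $(B,C)$, so $g_t$ is log-supermodular. If $N$ is any map on sets that preserves unions, then $N(A\cap A')\subset N(A)\cap N(A')$, and so
\begin{equation}\label{compose}
g_t(N(A\cup A'))\,g_t(N(A\cap A'))\ge g_t(N(A))\,g_t(N(A')).
\end{equation}
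Taking $N(A)$ to be the set of sites with an input in $A$, we have $f_{t-1}=g_t\circ N$. This completes the induction.

Under $\mu_h$ the sets $\xi_t$ form a Markov chain. Given $\xi_{t-1}=A$, the law of $\xi_t$ is the log-supermodular measure proportional to $(qe^{-h}/(1-q))^{|B|}f_t(B)$, conditioned on $B\subset N(A)$. This conditional law is associated. It is also stochastically increasing in $A$, since shrinking $A$ conditions it on a decreasing event. For increasing functions $F,F'$ of $(\xi_1,\dots,\xi_t)$, write $\xi_{<t}$ for the earlier layers and use
$$
\cov(F,F')=E\cov(F,F'|\xi_{<t})+\cov\big(E(F|\xi_{<t}),E(F'|\xi_{<t})\big).
$$
Both terms are nonnegative, the second by induction on $t$.
\end{proof}

Call a function $b$ from the sites to $[0,1]$ \emph{admissible} if it is 1 on layer 0 and 0 on layer $T$. Put $I_v=I(b_{v_1},\dots,b_{v_r};b_v)$ and $\mathcal I(\Gamma,b)=\sum_vI_v$, the sum being over layers $1,\dots,T$. The next lemma is the Bethe lower bound.

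\begin{lemma}\label{bethe}
For every layered graph and every admissible $b$, $\log Z(\Gamma)\ge-\mathcal I(\Gamma,b)$.
\end{lemma}

\begin{proof}
Take $h=0$, and assume that all $I_v$ are finite. For $f\ge0$ on $\{0,1\}^S$ and $a\in[0,1]^S$, let
$$
\Lambda(f,a)=\inf_{\lambda\in\mathbb R^S}\log E\left(f(\zeta)e^{\lambda\cdot(\zeta-a)}\right),
$$
where the coordinates of $\zeta$ are independent with means $a$. Let $b_t$ be the restriction of $b$ to layer $t$. Since $\Lambda(f_0,b_0)=\log Z(\Gamma)$ and $\Lambda(f_T,b_T)=0$, it is enough to compare consecutive layers. Give each edge $(v,i)$ into layer $t$ its own variable $\zeta_{v,i}$, with mean $a_{v,i}=b_{v_i}$, and let $F(\zeta)=g_t(\{v:\max_i\zeta_{v,i}=1\})$. By \eqref{compose}, $F$ is positive and log-supermodular. We will show that
\begin{equation}\label{twostep}
\Lambda(f_{t-1},b_{t-1})\ \ge\ \Lambda(F,a)\ \ge\ \Lambda(f_t,b_t)-\sum_{v\text{ in layer }t}I_v .
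\end{equation}

We start with the second inequality. For any $\lambda$,
$$
E\left(F(\zeta)e^{\lambda\cdot(\zeta-a)}\right)=\sum_\sigma f_t(\sigma)\prod_vw_v(\sigma_v),\qquad
w_v(s)=\sum_{z\in\{0,1\}^r}Q_{a_v}(z,s)e^{\lambda_v\cdot(z-a_v)} .
$$
Let $\nu$ attain the minimum in $I_v$, and let $\bar\nu$ be its last marginal, which is Bernoulli($b_v$). When $\bar\nu(s)>0$, Jensen's inequality gives
$$
\log\frac{w_v(s)}{\bar\nu(s)}\ge\ell(s):=\sum_z\nu(z|s)\log\frac{Q_{a_v}(z,s)e^{\lambda_v\cdot(z-a_v)}}{\nu(z,s)} .
$$
The mean of $\ell$ under $\bar\nu$ is $-I_v$, so $\ell(s)=-I_v+\lambda_v'(s-b_v)$ for some real $\lambda_v'$. Hence $w_v(s)\ge e^{-I_v}\bar\nu(s)e^{\lambda_v'(s-b_v)}$ for $s=0,1$, and the inequality follows.

For the first inequality, note that $f_{t-1}$ is obtained from $F$ by identifying the variables of edges with a common tail. We do this one tail at a time. Each identification preserves log-supermodularity, and we claim that it does not decrease $\Lambda$. Suppose that $\zeta_1,\dots,\zeta_d$ (where $d\ge0$), of common mean $\alpha$, are replaced by one variable $\sigma$ of mean $\alpha$. Fix the coordinates of $\lambda$ for all the other variables and integrate those variables out. This leaves a positive log-supermodular function $p$ on $\{0,1\}^d$. Let $\theta_j=\log p(\{1,\dots,j\})-\log p(\{1,\dots,j-1\})$. Adding the elements of a set in increasing order and using log-supermodularity, we get $\log p(\zeta)\le\log p(\mathbf 0)+\theta\cdot\zeta$. So for every real $\lambda_0$,
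$$
E\left(p(\zeta)e^{-\sum_j\theta_j(\zeta_j-\alpha)}\right)\le p(\mathbf 0)^{1-\alpha}p(\mathbf 1)^{\alpha}\le E\left(p(\sigma,\dots,\sigma)e^{\lambda_0(\sigma-\alpha)}\right),
$$
the last step by Jensen's inequality. This proves the claim, and summing \eqref{twostep} over $t$ proves the lemma.
\end{proof}

We turn to the upper bound. The first step is to show that, for most $h$, distant sites are almost independent under $\mu_h$.

\begin{lemma}\label{decor}
Let $U$ be a set of sites of a layered graph and let $R\ge1$ be an integer. There is a function $D(h)\ge0$ with $\int_0^\infty D(h)\,dh\le(r+1)|U|/R$ and the following property. If $F,F'$ are $[0,1]$-valued, $F$ depends on which sites of $U$ are open, and $F'$ depends on which sites at distance more than $2R$ from $U$ are open, then $|\cov_{\mu_h}(F,F')|\le D(h)$.
\end{lemma}

\begin{proof}
Given all the $\xi_v$, the sites are open independently. A site with an occupied input is open exactly when it is occupied, and any other site is open with probability $q$. Hence $\cov(F,F')=\cov(\bar F,\bar F')$, where the bars denote conditional expectations given $\xi$. Here $\bar F$ depends on $\xi$ in the set $U^+$ formed by $U$ and its inputs, and $\bar F'$ depends on $\xi$ at distance at least $2R$ from $U$.

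For $1\le j\le R$, let $S_j$ be the set of sites at distance $2j$ or $2j+1$ from $U$. The law of $\xi$ is a product of factors, each involving one site and its inputs. No factor involves sites on both sides of $S_j$. So $\cov(\bar F,\bar F')=\cov(\bar F,F'')$ for a $[0,1]$-valued function $F''$ of $(\xi_w)_{w\in S_j}$.

Put $X=\sum_{u\in U^+}\xi_u$ and $Y_j=\sum_{w\in S_j}\xi_w$. The four functions $X\pm\bar F$ and $Y_j\pm F''$ are increasing. Applying Lemma \ref{assoc} to the four pairs and adding them two at a time gives Newman's inequality $|\cov(\bar F,F'')|\le\cov(X,Y_j)$. All covariances of the $\xi_v$ are nonnegative and the $S_j$ are disjoint, so averaging over $j$ yields
$$
|\cov(F,F')|\le\frac1R\cov(X,|\xi|)=-\frac1R\,\frac{d}{dh}\mu_h(X)=:D(h).
$$
Since $0\le X\le(r+1)|U|$, the bound on the integral follows.
\end{proof}

This lets us redraw the graph at every time step.

\begin{lemma}\label{interp}
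$\EE\log Z(\Gamma_n)-\EE\log Z(\Gamma_n')=o(n)$.
\end{lemma}

\begin{proof}
In $\Gamma^j$, let the vertices $x\le j$ choose their inputs independently at each time, and let the vertices $x>j$ use the same inputs at all times. Then $\Gamma^0=\Gamma_n$ and $\Gamma^n=\Gamma_n'$. We will prove that, uniformly in $j$,
\begin{equation}\label{onestep}
\int_0^1\left|\EE\log Z_h(\Gamma^j)-\EE\log Z_h(\Gamma^{j-1})\right|dh\to0 .
\end{equation}
This is enough: sum over $j$, average over $0\le h\le\delta$, use $|\log Z_h-\log Z|\le hnT$, and let $\delta\to0$.

Delete the edges into the sites $(j,t)$, $1\le t\le T$, from $\Gamma^j$ or $\Gamma^{j-1}$. The resulting graph $\Gamma^-$ has the same law in both cases. Let $Y_t$ be the deleted list of inputs of $(j,t)$, and let $Y=(Y_1,\dots,Y_T)$. In both cases each $Y_t$ is uniform and independent of $\Gamma^-$. Put
$$
L_h=\log\frac{Z_h(\Gamma^-+Y)}{Z_h(\Gamma^-)},\qquad L_{h,t}=\log\frac{Z_h(\Gamma^-+Y_t)}{Z_h(\Gamma^-)},
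$$
where $+$ means that the corresponding edges are restored. Restoring edges only enlarges $\xi$, and it has no effect if their heads are closed. So $-\beta T\le L_h\le0$ and $-\beta\le L_{h,t}\le0$. As $\EE L_{h,t}$ is the same in both cases, \eqref{onestep} will follow if in each case
\begin{equation}\label{additive}
\EE\int_0^1\Big|L_h-\sum_tL_{h,t}\Big|\,dh\to0 .
\end{equation}

Let $U_t$ be the set of sites within distance $2T$, in $\Gamma^-$, of $(j,t)$ or of a site of $Y_t$. Consider the multigraph on $V_n$ with one directed edge for each independent choice made in building $\Gamma^-$. Each vertex makes at most $rT$ choices. So the balls of any fixed radius around $j$ and around the independently chosen vertices in $Y$ have bounded expected size, and whp they are disjoint trees, uniformly in $j$. A path in $\Gamma^-$ projects to a walk in this multigraph. Its change of layer is the number of forward steps minus the number of backward steps, which is zero for a closed walk in a tree. It follows that the $|U_t|$ are tight and that, for each fixed $R$, whp the sets $U_t$ are at mutual distance more than $2R$ in $\Gamma^-$.

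Suppose that they are, and that all $|U_t|\le K$. Let $X_t$ be the set of sites occupied in $\Gamma^-+Y_t$ but not in $\Gamma^-$. It lies in $U_t$ and is determined by which sites of $U_t$ are open. No directed path in $\Gamma^-+Y$ uses two restored edges, so the set of sites occupied in $\Gamma^-+Y$ but not in $\Gamma^-$ is the disjoint union of the $X_t$. Let $F_t=e^{-h|X_t|}\mathbf 1\{X_t\text{ misses layer }T\}$, and let $\mu_h$ refer to $\Gamma^-$. Then
$$
L_h=\log\mu_h\Big(\prod_tF_t\Big),\qquad L_{h,t}=\log\mu_h(F_t).
$$
Applying Lemma \ref{decor} to $F_t$ and $\prod_{s>t}F_s$ for each $t$, we get
$$
\int_0^1\Big|\mu_h\Big(\prod_tF_t\Big)-\prod_t\mu_h(F_t)\Big|\,dh\le\frac{T(r+1)K}{R}.
$$
Both terms inside the absolute value are at least $e^{-\beta T}$, so the integral in \eqref{additive} is at most $e^{\beta T}T(r+1)K/R$. It is always at most $\beta T$. Letting $n\to\infty$, then $R\to\infty$, then $K\to\infty$ proves \eqref{additive}.
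\end{proof}

The first moment of $Z(\Gamma_n')$ also receives contributions from atypical graphs, and we remove these by conditioning. We need one more definition. The \emph{truncation} $\tilde b$ of an admissible $b$ is 1 on layer 0, and is given on the later layers, in order, by
$$
\tilde b_v=\min\Big\{b_v,\ \sum_i\tilde b_{v_i}\Big\}.
$$
It is admissible, and all the arguments of $I$ in $\mathcal I(\Gamma,\tilde b)$ lie in $\Delta$.

\begin{lemma}\label{firstmom}
For every $\delta>0$, whp $\log Z(\Gamma_n')\le-(c_T-\delta)n$.
\end{lemma}

\begin{proof}
Let $\chi_0(v)$ be the layer of $v$. Let $\chi_{k+1}(v)$ consist of $\chi_k(v)$, the list $(\chi_k(v_i))_{i\le r}$, and the multiset $\{(\chi_k(w),i):w_i=v\}$. The \emph{$k$-color} of the edge $(v,i)$ is $(\chi_k(v_i),\chi_k(v),i)$. The function $\chi_{k+1}$ determines the $k$-color of each slot $(v,i)$, and the number of outgoing edges of each $k$-color at each site. Conversely, any matching of slots to outgoing half-edges that respects $k$-colors reproduces $\chi_0,\dots,\chi_{k+1}$, by induction on the index. So, given $\chi_{k+1}$, the graph is obtained from independent uniform matchings, one for each color.

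We have $Z(\Gamma_n')=\sum_\sigma w(\sigma)$, where $\sigma$ ranges over the admissible $\{0,1\}$-valued functions and $w(\sigma)=\prod_v\kappa(\sigma_v|\sigma_{v_1},\dots,\sigma_{v_r})$. We consider only those $\sigma$ with $w(\sigma)>0$. Let $\nu_v^k$ be the empirical law of $(\sigma_{u_1},\dots,\sigma_{u_r},\sigma_u)$ over the sites $u$ with $\chi_{k+1}(u)=\chi_{k+1}(v)$. For an edge $e$, let $p_e^k$ be the mean of $\sigma$ over the tails of the edges with the same $k$-color as $e$. The $\nu_v^k$ determine the $p_e^k$. Put
$$
A_k(\sigma)=\sum_eH(p_e^k)-\sum_v\Big[H(\nu_v^k)+\int\log\kappa\,d\nu_v^k\Big].
$$

\mn{\it Step 1: counting.} By local convergence, whp $\chi_{k+1}$ takes only $o(n)$ values. Condition on such a $\chi_{k+1}$. By the concavity of the logarithm, there are only $e^{o(n)}$ possible arrays $(\nu_v^k)$. Fix one. There are at most $\exp\sum_vH(\nu_v^k)$ ways to assign vectors $(\zeta_{v,1},\dots,\zeta_{v,r},\sigma_v)$ to the sites with these empirical laws. Consider a color with $N$ edges, of which a fraction $p$ have $\zeta_{v,i}=1$. The probability that its matching gives $\sigma_{v_i}=\zeta_{v,i}$ on all of them is either 0 or $\binom N{Np}^{-1}\le(N+1)e^{-NH(p)}$. The product of the factors $N+1$ is $e^{o(n)}$. Since $\log w(\sigma)=\sum_v\int\log\kappa\,d\nu_v^k$, we obtain
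$$
\EE\Big(\sum_\sigma w(\sigma)e^{A_k(\sigma)}\ \Big|\ \chi_{k+1}\Big)\le e^{o(n)} .
$$
By Markov's inequality, for any fixed $K$, whp the sum is at most $e^{\delta n/4}$ for all $k<K$. It now suffices to show that, if $K$ is large, then whp every $\sigma$ has some $k<K$ with $A_k(\sigma)\ge(c_T-\delta/2)n$.

\mn{\it Step 2: choosing $k$.} Fix the graph and $\sigma$. Choose an edge $e=(v,i)$ uniformly and let $X=\sigma_{v_i}$. Then $p_e^k=E(X|\mathcal G_k)$, where $\mathcal G_k$ is generated by the $k$-color of $e$. These $\sigma$-fields increase, so there is a $k<K$ with $E(p^{k+1}-p^k)^2\le1/K$. For this $k$, let $a_{v,i}=\nu_v^k(\zeta_i=1)$, and let $b_u$ be the mean of $\sigma$ over the $\chi_{k+1}$-class of $u$. Then
$$
a_{v,i}=E\big(X\,|\,\chi_{k+1}(v),i\big),\qquad b_{v_i}=E\big(X\,|\,\chi_{k+1}(v_i),\mathcal G_k\big).
$$
The second identity holds because sites in one class have equally many outgoing edges of each $k$-color. Both conditioning $\sigma$-fields lie between $\mathcal G_k$ and $\mathcal G_{k+1}$. Therefore
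\begin{equation}\label{consistent}
\sum_{v,i}|a_{v,i}-b_{v_i}|\le2rnT/\sqrt K .
\end{equation}
Also $\sum_eH(p_e^k)\ge\sum_{v,i}H(a_{v,i})$ by concavity, so \eqref{KL} gives
\begin{equation}\label{Aklow}
A_k(\sigma)\ge\sum_vI(a_v;b_v),\qquad\text{with all }(a_v,b_v)\in\Delta .
\end{equation}

\mn{\it Step 3: producing a profile.} Let $\tilde b$ be the truncation of $b$. Since $b_v\le\sum_ia_{v,i}$,
\begin{equation}\label{trunc}
0\le b_v-\tilde b_v\le\sum_i|a_{v,i}-\tilde b_{v_i}| .
\end{equation}
Let $\delta_t$ be $1/n$ times the sum of the right side over layer $t$, and let $\delta_0=0$. The sum of the squared out-degrees in a layer has mean at most $(r+r^2)n$ and variance $O(n)$, so whp it is at most $4r^2n$ in every layer. Then \eqref{consistent}, \eqref{trunc} and the Cauchy--Schwarz inequality give
$$
\delta_t\le2rT/\sqrt K+2r\sqrt{\delta_{t-1}} .
$$
So all the $\delta_t$ tend to 0 as $K\to\infty$, uniformly in $n$ and $\sigma$. By \eqref{Aklow} and the uniform continuity of $I$, for large $K$ we have $A_k(\sigma)\ge\mathcal I(\Gamma_n',\tilde b)-\delta n/4$.

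Finally, $b_v$ is a function of $\chi_{k+1}(v)$. Extend this function to the values of $\chi_{k+1}$ that do not occur in $\Gamma_n'$, by 1 in layer 0 and by 0 elsewhere. Apply it on $\TT\times\{0,\dots,T\}$ and truncate. The result is a profile $m$ that is given by the same rule as $\tilde b$, and this rule has radius at most $K+T$. Since $I$ is bounded on $\Delta$, local convergence in total variation gives $\mathcal I(\Gamma_n',\tilde b)\ge n\mathcal A(m)-o(n)\ge nc_T-o(n)$ whp, uniformly in $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixedT}]
Let $X_n=-n^{-1}\log Z(\Gamma_n)\in[0,\beta]$. Let $m$ be a profile of length $T$ and radius $R$ with $\mathcal A(m)<\infty$, so that $m_t(o)\le\sum_im_{t-1}(y_i(o))$ almost surely. Define an admissible $b$ on $\Gamma_n$ as follows. For $t\ge1$, put $b_{(x,t)}=m_t(x)$ if the ball of radius $R$ around $x$ is a tree, and $b_{(x,t)}=0$ otherwise. Every ball of $G_n$ that is a tree occurs in $\TT$ with positive probability. So $\tilde b_{(x,t)}=m_t(x)$ whenever the ball of radius $R+T$ around $x$ is a tree. Local convergence now gives $\mathcal I(\Gamma_n,\tilde b)/n\to\mathcal A(m)$ in probability. By Lemma \ref{bethe}, for every $\delta>0$, whp $X_n\le c_T+\delta$.

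On the other hand, $\log Z\le0$, so Lemmas \ref{interp} and \ref{firstmom} give $\liminf\EE X_n\ge c_T$. As $X_n$ is bounded, these two facts imply that $X_n\to c_T$ in probability.
\end{proof}

\section{Proof of Theorem \ref{main}}

We begin with a mixing estimate for the averaging operator
$$
Mf(x)=\frac1r\sum_{i=1}^rf(y_i(x)).
$$
For a function $g$ on $V_n$, write $\langle g\rangle$ and $\var(g)$ for its mean and variance under the uniform measure. Let $S_\ell=\sup\var(M^\ell f)$, where the supremum is over all $f:V_n\to[0,1]$. Note that $S_\ell$ is nonincreasing in $\ell$.

\begin{lemma}\label{mix}
For every $\delta>0$ and all large enough fixed $\ell$, whp $S_\ell\le\delta$.
\end{lemma}

\begin{proof}
For $j=1,2$, let $\Psi_j(g)$ be the $j$th moment of the average of $g$ at $r$ independent uniform vertices. Thus $\Psi_1(g)=\langle g\rangle$ and $\Psi_2(g)=\langle g\rangle^2+\var(g)/r$. Let $\mathcal C=\{M^\ell f:0\le f\le1\}$ and
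$$
e_j=\sup_{g\in\mathcal C}\left|\langle(Mg)^j\rangle-\Psi_j(g)\right| .
$$
For $g\in\mathcal C$ we have $Mg\in\mathcal C$ and $\var(Mg)\le\var(g)/r+2e_1+e_2$. Iterating $\ell$ times,
\begin{equation}\label{iterate}
S_{2\ell}\le r^{-\ell}+4e_1+2e_2 .
\end{equation}

To bound $e_j$, split $V_n$ into $\ell^2$ deterministic blocks whose sizes differ by at most 1. Fix a block $U$. Let $M_U$ be the matrix $M$ with the rows in $U$ set to zero, and let $d=1-M_U^\ell1$. Then $0\le M^\ell f-M_U^\ell f\le d$ for every $f$. Here $d(z)$ is the probability that the random walk with kernel $M$ started at $z$ is in $U$ at one of the times $0,\dots,\ell-1$. Under $\PP$, this walk steps to independent uniform vertices until it first repeats one. So $\EE\langle d\rangle$ and $\EE\,Md(x)$ are at most $1/\ell+o(1)$. Consequently, replacing $g=M^\ell f$ by $M_U^\ell f$ changes
\begin{equation}\label{block}
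\EE\sup_f\Big|\frac1{|U|}\sum_{x\in U}(Mg(x))^j-\Psi_j(g)\Big|
\end{equation}
by at most $4/\ell+o(1)$.

The matrix $M_U$ does not depend on the inputs of the vertices in $U$. Given $M_U$, the terms $(MM_U^\ell f(x))^j$, $x\in U$, are therefore i.i.d.\ with mean $\Psi_j(M_U^\ell f)$. Let $\varepsilon_x$ be independent random signs. By symmetrization and the contraction principle (Ledoux and Talagrand 1991, Lemma 6.3 and Theorem 4.12), applied to the 2-Lipschitz map $u\mapsto u^j$ on $[0,1]$, the modified version of \eqref{block} is at most
\begin{align*}
\frac8{|U|}\EE\sup_f\Big|\sum_{x\in U}\varepsilon_xMM_U^\ell f(x)\Big|
&\le\frac8{|U|}\EE\sum_z\Big|\sum_{x\in U}\varepsilon_xMM_U^\ell(x,z)\Big|\\
&\le\frac8{|U|}\Big(n\sum_{x\in U}\EE\sum_zM^{\ell+1}(x,z)^2\Big)^{1/2}.
\end{align*}
By local convergence, $\EE\sum_zM^{\ell+1}(x,z)^2\to r^{-\ell-1}$. Averaging over the blocks gives $\EE e_j\le4/\ell+8\ell r^{-\ell/2}+o(1)$. By \eqref{iterate}, $\limsup_n\EE S_\ell\to0$ as $\ell\to\infty$.

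Finally, changing the inputs of $x$ alters $M^\ell f$ only at vertices that can be reached from $x$ in at most $\ell$ steps. The number of these has a second moment that is bounded in $n$, by comparison with a branching process. The Efron--Stein inequality then shows that $S_\ell$ has variance $O(1/n)$ under $\PP$.
\end{proof}

Let $W_\ell(z)=\sum_xM^\ell(x,z)$, which is $r^{-\ell}$ times the number of directed paths of length $\ell$ starting at $z$. Let $K_\ell=\{z:W_\ell(z)>0\}$; these sets decrease with $\ell$. Write $\xi_t^A$ for the process started from $A$, built from the same open sites as $\xi_t$. If $A$ misses $K_\ell$, then $\xi_\ell^A=\emptyset$. The next lemma shows that every set which is far from this situation regenerates.

\begin{lemma}\label{regen}
Suppose $qr>1$ and $0<\ep<1$. There are $L$ and $\gamma>0$ such that whp every $A\subset V_n$ with $|A\cap K_L|\ge\ep n$ satisfies
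$$
P_G\left(|\xi_L\setminus\xi_L^A|>\ep n\right)\le e^{-\gamma n}.
$$
\end{lemma}

\begin{proof}
On $\TT$, $W_\ell(o)$ is the normalized size of generation $\ell$ in a Poisson($r$) branching process. It converges almost surely to a limit that is positive on survival. So there is an $\eta\in(0,1)$ with $\PP(0<W_\ell(o)<\eta)<\ep/2$ for all large $\ell$. Put $\alpha=\eta\ep/4$, and choose $k$ so that the iterates of $\phi$ satisfy $\phi^k(1)-\phi^k(\rho\alpha)<\ep/8$.

Call $x$ \emph{$(k,d)$-heavy} if some vertex within distance $k$ of $x$ has out-degree more than $d$. Choose $d$ so that whp fewer than $\ep n/8$ vertices are $(k,d)$-heavy. By Lemma \ref{mix} we can then choose a large $\ell$ so that whp $S_\ell\le\alpha^2d^{-k}\ep/8$. Let $L=\ell+k$.

Whp, fewer than $\ep n/2$ vertices have $0<W_\ell<\eta$. Then every $A$ as in the statement satisfies
$$
\langle M^\ell\mathbf 1_A\rangle=\frac1n\sum_{z\in A}W_\ell(z)\ge2\alpha .
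$$
By Chebyshev's inequality, the set $B=\{M^\ell\mathbf 1_A<\alpha\}$ has at most $d^{-k}\ep n/8$ elements. At most $d^k|B|$ vertices that are not $(k,d)$-heavy can be reached from $B$ in exactly $k$ steps. So all but $\ep n/4$ vertices cannot be reached from $B$ in exactly $k$ steps.

Define $\pi_0=\mathbf 1_A$ and $\pi_{t+1}(x)=q\big(1-\prod_i(1-\pi_t(y_i(x)))\big)$. The arithmetic--geometric mean inequality gives $\pi_{t+1}\ge\phi(M\pi_t)$. Since $\phi$ is increasing and $\phi(u)\ge u$ on $[0,\rho]$, induction gives $\pi_t\ge\rho M^t\mathbf 1_A$. Hence $\pi_\ell\ge\rho\alpha$ off $B$, and $\pi_L\ge\phi^k(\rho\alpha)$ at all but $\ep n/4$ vertices. If the ball of radius $L$ around $x$ is a tree, which whp holds for all but $o(n)$ vertices, then $P_G(x\in\xi_L^A)=\pi_L(x)$ and $P_G(x\in\xi_L)=\phi^L(1)\le\phi^k(1)$. As $\xi_L^A\subset\xi_L$, we conclude that $E_G|\xi_L\setminus\xi_L^A|\le\ep n/2$.

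Choose $d'$ so that whp fewer than $\ep n/4$ vertices are $(L,d')$-heavy. Consider the number of other vertices in $\xi_L\setminus\xi_L^A$. It changes by at most $(d')^L$ when one of the $nL$ sites is opened or closed. By the bounded differences inequality, it exceeds its mean by $\ep n/4$ with probability at most $e^{-\gamma n}$, where $\gamma=\ep^2/(8L(d')^{2L})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $c=c(q,r)$, $Z_T=P_G(\tau_n\le T)$ and $p(t)=P_G(\tau_n>t)$. Let $\xi_{s,t}$ be the state at time $t$ of the process started from $V_n$ at time $s$. Since $\xi_t\subset\xi_{s,t}$,
\begin{equation}\label{submult}
p(s+t)\le p(s)p(t).
\end{equation}

\mn{\it Part (a).} By \eqref{submult}, $E_G\tau_n\le T/Z_T$ for every $T$. So Theorem \ref{fixedT} shows that, for each $\delta>0$, whp $E_G\tau_n\le e^{(c+\delta)n}$. Markov's inequality gives the upper bound for $\tau_n$.

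If $qr\le1$, the profile with $m_t\equiv\phi^t(1)$ for $t<T$ has $\mathcal A(m)\le\beta r\phi^{T-1}(1)$, which tends to 0 as $T\to\infty$. So $c=0$, and (a) is proved in this case. From now on suppose $qr>1$. Then $c>0$ by \eqref{explicit}, whose proof in Section 4 does not use the present section.

Fix $0<\ep<1/2$, take $L$ and $\gamma$ from Lemma \ref{regen}, and put $\ep'=H(\ep)+\beta\ep$. Call a set $A$ \emph{thin} if $|A\cap K_L|<\ep n$. Call a time $t\ge L$ \emph{fresh} if $|\xi_{t-L,t}\setminus\xi_t|\le\ep n$. Time $L$ is fresh. By Lemma \ref{regen}, if $\xi_t$ is not thin, then the conditional probability, given the past, that $t+L$ is not fresh is at most $e^{-\gamma n}$.

Choose an integer $k\ge\beta/\gamma$ and let $T=(k+1)L$. We claim that for $1\le i\le j<i+k$,
\begin{equation}\label{surgery}
P_G(iL\text{ is fresh and }\xi_{jL}\text{ is thin})\le e^{2\ep'n}Z_T .
\end{equation}
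On this event, let $S=\xi_{(i-1)L,iL}\setminus\xi_{iL}$ and $S'=\xi_{jL}\cap K_L$. If we close the sites in $S\times\{iL\}$ and $S'\times\{jL\}$, then the process started from $V_n$ at time $(i-1)L$ is extinct by time $(j+1)L$. For deterministic $S,S'$ of size at most $\ep n$, the event that closing these sites has this effect is independent of their actual states. They are all closed with probability at least $e^{-2\beta\ep n}$, so the event has probability at most $e^{2\beta\ep n}Z_T$. There are at most $e^{2H(\ep)n}$ pairs $S,S'$, which proves \eqref{surgery}.

Let $J=\min\{j\ge1:\xi_{jL}\text{ is thin}\}$, and suppose that $J=j$. Either the event in \eqref{surgery} occurs for some $i$, or else $j>k$ and each of the last $k$ blocks of length $L$ starts from a set that is not thin and ends at a time that is not fresh. The second alternative has probability at most $e^{-k\gamma n}\le e^{-\beta n}\le Z_T$. The empty set is thin, so
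$$
P_G(\tau_n\le t)\le P_G(J\le t)\le t(k+1)e^{2\ep'n}Z_T .
$$
By Theorem \ref{fixedT} and $c_T\ge c$, whp $Z_T\le e^{-(c-\ep)n}$. Since $\ep$ is arbitrary, $P_G(\tau_n\le e^{(c-\delta)n})\to0$ in probability for every $\delta>0$. This proves (a).

\mn{\it Part (b).} We prove an approximate converse to \eqref{submult}, following the usual route to metastability of Cassandro, Galves, Olivieri and Vares (1984). Choose $\theta>0$ with $\beta\theta<c/4$, and then $\ep<\rho\theta/4$ with $\ep'<c/4$. Let $a=\lceil e^{cn/2}\rceil$. The estimates below hold whp with deterministic error terms, so we may treat $G_n$ as a fixed sequence of graphs for which they hold.

Suppose that $\xi_t$ is thin and $\tau_n>t$. Then closing at most $\ep n$ sites at time $t$ moves the extinction time into $[t,t+L]$. As in the proof of \eqref{surgery}, this event has probability at most $e^{\ep'n}P_G(t\le\tau_n\le t+L)$. The sum of these bounds over $t\ge1$ is at most $(L+1)e^{\ep'n}=o(a)$. By Lemma \ref{regen}, it follows that for every $s>L$ there is an $s'\in[s,s+a]$ with
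\begin{equation}\label{goods}
P_G(\tau_n>s',\ s'\text{ is not fresh})=o(1),
\end{equation}
uniformly in $s$.

Let $\hat\xi_t$ be the dual process started from $V_n$. In each step, every member of $\hat\xi_t$ is independently replaced by its $r$ inputs with probability $q$, and is discarded otherwise. Reading the open sites backward in time shows that $p(t)=P_G(\hat\xi_t\ne\emptyset)$ and $p(s+t)=P_G(\xi_s\cap\hat\xi_t\ne\emptyset)$, with $\hat\xi$ independent of the sites used by $\xi$. From a set $B$ the dual dies in one step with probability $e^{-\beta|B|}$, so $\sum_tP_G(0<|\hat\xi_t|<\theta n)\le e^{\beta\theta n}=o(a)$. Hence every interval $[t,t+a]$ contains a $t'$ with
\begin{equation}\label{goodt}
P_G(0<|\hat\xi_{t'}|<\theta n)=o(1),
\end{equation}
uniformly in $t$.

For fixed $k$, whp all but $o(n)$ vertices have $P_G(x\in\xi_k)=\phi^k(1)$. Also, the events $\{x\in\xi_k\}$ and $\{z\in\xi_k\}$ are independent for all but $o(n^2)$ pairs. By Chebyshev's inequality, for each $\delta>0$,
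\begin{equation}\label{lln}
\max_{B\subset V_n}P_G\left(\big|\,|\xi_k\cap B|-\phi^k(1)|B|\,\big|>\delta n\right)\to0 .
\end{equation}
We have $\phi^L(1)\ge\rho$. So, outside an event of probability $o(1)$, if $|\hat\xi_{t'}|\ge\theta n$ then $\xi_{s'-L,s'}$ contains more than $\ep n$ points of $\hat\xi_{t'}$. If in addition $s'$ is fresh, one of these points is in $\xi_{s'}$. By \eqref{goods} and \eqref{goodt}, uniformly in $s,t>L$,
\begin{equation}\label{supermult}
p(s+t)\ge p(s'+t')\ge p(s')p(t')-o(1)\ge p(s+a)p(t+a)-o(1).
\end{equation}

Let $s_n=\min\{t:p(t)\le1/e\}$. By (a), $a/s_n\to0$. Let $\bar p$ be a right-continuous subsequential limit of the monotone functions $s\mapsto p(\lfloor ss_n\rfloor)$ on $(0,\infty)$. By \eqref{submult} and \eqref{supermult}, $\bar p(s+t)=\bar p(s)\bar p(t)$ when $s$, $t$ and $s+t$ are continuity points, and hence for all $s,t>0$. So $\bar p(s)=e^{-\lambda s}$ for some $\lambda\in[0,\infty]$, and the definition of $s_n$ forces $\lambda=1$. Thus $\tau_n/s_n$ converges in law to the exponential distribution with mean 1, and the distribution functions converge uniformly. Finally, \eqref{submult} gives $p(js_n)\le e^{-j}$, so $E_G\tau_n/s_n\to1$. This proves (b).

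\mn{\it Part (c).} For fixed $k$ we have $\xi_{t_n}\subset\xi_{t_n-k,t_n}$, and $\phi^k(1)\downarrow\rho$ as $k\to\infty$. So \eqref{lln} gives $P_G(|\xi_{t_n}|>(\rho+\ep)n)\to0$.

For the other direction, take $s'\in[t_n,t_n+a]$ as in \eqref{goods}. By (b), $p(s')=p(t_n)-o(1)$. Since $|\xi_t|$ is stochastically decreasing in $t$, \eqref{goods} and \eqref{lln} give
$$
P_G\big(|\xi_{t_n}|\ge(\rho-2\ep)n\big)\ge P_G\big(|\xi_{s'}|\ge(\rho-2\ep)n\big)\ge p(t_n)-o(1).
$$
The event on the left is contained in $\{\tau_n>t_n\}$, and $\ep$ may be taken arbitrarily small. This proves (c).
\end{proof}

\section{Proof of Theorem \ref{nearcrit}}

The lower bound comes from averaging over the redrawn graph $\Gamma_n'$.

\begin{lemma}\label{lower}
If $qr>1$, then \eqref{explicit} holds.
\end{lemma}

\begin{proof}
We have $c(q,r)\le c_1=\beta$. If we average over $\Gamma_n'$, then given the past, $|\xi_t|$ is binomial with parameters $n$ and $\phi(|\xi_{t-1}|/n)$. A binomial$(n,w)$ variable equals $nv$ with probability at most $e^{-nH(v|w)}$, and the chain has at most $(n+1)^T$ paths. By Theorem \ref{fixedT}, Lemma \ref{interp} and Jensen's inequality,
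\begin{equation}\label{annealed}
c_T\ge\limsup_{n\to\infty}\Big(-\frac1n\log\EE Z(\Gamma_n')\Big)\ge\inf_{u_0=1,\ u_T=0}\ \sum_{t=1}^TH(u_t\,|\,\phi(u_{t-1})).
\end{equation}

Let $\psi(u)=1-u/\phi(u)$. On $[0,\rho]$ we have $\phi(u)/u=q\sum_{j=0}^{r-1}(1-u)^j\ge1$, so there $\psi\ge0$ and $|\psi'|\le C:=qr(r-1)/2$. Put $\theta=1/(1+2\rho C)$. Let $0\le v<u\le\rho$ and $w=\phi(u)\in[u,\rho]$. Then
$$
H(v|w)=\int_v^w\frac{s-v}{s(1-s)}\,ds\ge\frac{(w-v)^2}{2w}.
$$
Now $(w-v)^2$ is at least $4(w-u)(u-v)$ and at least $(u-v)^2$. Combining these two bounds with weights $\theta$ and $1-\theta=2\rho C\theta$,
$$
H(v|\phi(u))\ge2\theta\Big[\psi(u)(u-v)+\frac C2(u-v)^2\Big]\ge2\theta\int_v^u\psi(s)\,ds .
$$
If $v<\rho<u$, then $H(v|\phi(u))\ge H(v|\phi(\rho))$. So with $\Phi(u)=\int_0^{u\wedge\rho}\psi$, we have $H(v|\phi(u))\ge2\theta(\Phi(u)-\Phi(v))$ for all $u,v\in[0,1]$. Summing in \eqref{annealed} gives $c_T\ge2\theta\Phi(1)$.
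\end{proof}

For the matching upper bound we use a profile that depends on the vertex, closing vertices with many descendants more often. The next lemma provides the right dependence. The operator $M$ and the functions $W_\ell$ are defined on $\TT$ as they were on $G_n$.

\begin{lemma}\label{corrector}
For every $\delta>0$ there is a bounded local function $U$ on $\TT$ with
$$
\EE\big(1+U(o)-MU(o)\big)^2\le\frac{r-1}r+\delta .
$$
\end{lemma}

\begin{proof}
Fix $\ell$ and $K>0$. Let $w=W_\ell\wedge K$ and $\theta=\EE(W_\ell(o)w(o))$. For $k>\ell$, $M^kw(o)$ is the average of $w(z)$ over the $r^k$ vertices $z$ with a directed path of length $k$ to $o$. The first $\ell$ generations of descendants of such a $z$ form a Poisson($r$) branching process with one extra child at each step along this path. This is the size-biased tree (Lyons, Pemantle and Peres 1995), so $\EE w(z)=\theta$. Two of the variables $w(z)$ are independent if their paths, traced back from $o$, separate within the first $k-\ell$ steps. Hence $M^kw(o)\to\theta$ in $L^2$ as $k\to\infty$.

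For $U=\theta^{-1}\sum_{j=0}^{k-1}M^jw$ we have $1+U-MU=w/\theta+(1-M^kw/\theta)$. As $k\to\infty$, its second moment at $o$ tends to $\EE w(o)^2/\theta^2$. As $K\to\infty$, this tends to $1/\EE W_\ell(o)^2$. Finally, $\EE W_\ell(o)^2=1+(1-r^{-\ell})/(r-1)\to r/(r-1)$ as $\ell\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nearcrit}]
It remains to prove the asymptotic formula. Fix $\delta$ and $U$ as in Lemma \ref{corrector}, and let $\ep=qr-1\downarrow0$. Constants in $O(\cdot)$ depend only on $r$ and $U$.

The polynomial $\phi(u)/u-1$ equals $\ep$ at 0 and vanishes at $\rho$. Its derivative is at most $-q$ on $[0,1]$, so $\rho=O(\ep)$, and then its derivative on $[0,\rho]$ is $-(r-1)/2+O(\ep)$. With $\lambda(u)=\ep(1-u/\rho)$, this gives
\begin{equation}\label{expand}
\rho=\frac{2\ep}{r-1}(1+O(\ep)),\qquad\frac{\phi(u)}u=1+\lambda(u)(1+O(\ep))\quad\text{on }[0,\rho].
\end{equation}
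As $\int_0^\rho\lambda(u)\,du=\ep\rho/2$, Lemma \ref{lower} yields $c(q,r)\ge\ep\rho(1-O(\ep))$.

For the upper bound, take $u_0\in(0,\rho)$ and define
$$
\lambda_t=\lambda(u_t),\qquad u_{t+1}=u_t(1-\lambda_t),\qquad m_t=u_t(1-2\lambda_tU).
$$
Then $u_t\downarrow0$, $0<\lambda_t\le\ep$ and $\lambda_{t+1}=\lambda_t(1+O(\ep))$. For small $\ep$ the $m_t$ take values in $[0,1]$. Let $N=1-\prod_i(1-m_t(y_i(o)))$. Then $N=ru_t(1+O(\ep))$ and
$$
qN=\phi(u_t)\big(1-2\lambda_tMU(o)+O(\ep\lambda_t)\big).
$$
Using \eqref{expand}, we get
$$
\frac{m_{t+1}(o)}{qN}=1-2\lambda_t\big(1+U(o)-MU(o)\big)+O(\ep\lambda_t).
$$
In particular $m_{t+1}(o)\le N$ for small $\ep$. Also $H(q(1-z)\,|\,q)=qz^2/(2(1-q))+O(|z|^3)$ and $q/(1-q)=1/(r-1)+O(\ep)$. By \eqref{Iup} and Lemma \ref{corrector}, the expected cost of the step from $m_t$ to $m_{t+1}$ is at most
$$
\frac{2r}{r-1}\,u_t\lambda_t^2\Big(\frac{r-1}r+\delta+O(\ep)\Big)\le2u_t\lambda_t^2\big(1+2\delta+O(\ep)\big).
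$$
Since $\lambda$ is decreasing, $\sum_tu_t\lambda_t^2=\sum_t\lambda(u_t)(u_t-u_{t+1})\le\ep\rho/2$.

To obtain a profile, place the constants $1,\phi(1),\dots,\phi^k(1)$ before $m_0,\dots,m_j$, and end with 0. The steps between the first $k+1$ constants cost nothing. By \eqref{Iup}, the cost of the step from $\phi^k(1)$ to $m_0$ tends to 0 as $k\to\infty$ and $u_0\uparrow\rho$. The last step costs $O(u_j)$, which tends to 0 as $j\to\infty$. Therefore $c(q,r)\le\ep\rho(1+2\delta+O(\ep))$. Since $\delta$ is arbitrary, $c(q,r)\sim\ep\rho\sim2\ep^2/(r-1)$.
\end{proof}

\section*{References}

\mn
Ahlswede, R. and Daykin, D.E. (1978) An inequality for the weights of two families of sets, their unions and intersections. {\it Z. Wahrsch. Verw. Gebiete} 43, 183--185

\mn
Backhausz, \'A., Bordenave, C., and Szegedy, B. (2022) Typicality and entropy of processes on infinite trees. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} 58, 1959--1980

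\mn
van den Berg, J., H\"aggstr\"om, O., and Kahn, J. (2006) Some conditional correlation inequalities for percolation and related processes. {\it Random Structures Algorithms} 29, 417--435

\mn
van den Berg, J. and Kahn, J. (2001) A correlation inequality for connection events in percolation. {\it Ann. Probab.} 29, 123--126

\mn
Bordenave, C. and Caputo, P. (2015) Large deviations of empirical neighborhood distribution in sparse random graphs. {\it Probab. Theory Related Fields} 163, 149--222

\mn
Cassandro, M., Galves, A., Olivieri, E., and Vares, M.E. (1984) Metastable behavior of stochastic dynamics: a pathwise approach. {\it J. Statist. Phys.} 35, 603--634

\mn
Chatterjee, Shirshendu (2013) The order-chaos phase transition for a general class of complex Boolean networks. arXiv:1310.4474

\mn
Chatterjee, Shirshendu and Durrett, R. (2011) Persistence of activity in threshold contact processes, an ``annealed approximation'' of random Boolean networks. {\it Random Structures Algorithms} 39, 228--246. arXiv:0911.5339

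\mn
Chatterjee, Sourav (2015) Absence of replica symmetry breaking in the random field Ising model. {\it Comm. Math. Phys.} 337, 93--102

\mn
Derrida, B. and Pomeau, Y. (1986) Random networks of automata: a simple annealed approximation. {\it Europhysics Letters} 1, 45--49

\mn
Durrett, R. and Schonmann, R.H. (1988) The contact process on a finite set, II. {\it Ann. Probab.} 16, 1570--1583

\mn
Fortuin, C.M., Kasteleyn, P.W., and Ginibre, J. (1971) Correlation inequalities on some partially ordered sets. {\it Comm. Math. Phys.} 22, 89--103

\mn
Kauffman, S.A. (1969) Metabolic stability and epigenesis in randomly constructed genetic nets. {\it J. Theor. Biol.} 22, 437--467

\mn
Ledoux, M. and Talagrand, M. (1991) {\it Probability in Banach Spaces.} Springer

\mn
Lyons, R., Pemantle, R., and Peres, Y. (1995) Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes. {\it Ann. Probab.} 23, 1125--1138

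\mn
Mountford, T. (1999) Existence of a constant for finite system extinction. {\it J. Statist. Phys.} 96, 1331--1341

\mn
Mountford, T. and Valesin, D. (2012) Supercriticality of annealed approximations of Boolean networks. arXiv:1007.0862

\mn
Newman, C.M. (1980) Normal fluctuations and the FKG inequalities. {\it Comm. Math. Phys.} 74, 119--128

\mn
Rockafellar, R.T. (1970) {\it Convex Analysis.} Princeton University Press

\mn
Ruozzi, N. (2012) The Bethe partition function of log-supermodular graphical models. arXiv:1202.6035

\mn
Schapira, B. and Valesin, D. (2021) Exponential rate for the contact process extinction time. {\it Ann. Fac. Sci. Toulouse Math.} 30, 503--526

\mn
Straszak, D. and Vishnoi, N.K. (2017) Belief propagation, Bethe approximation and polynomials. arXiv:1708.02581

\end{document}
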